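\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{Theorem}[1]{\par\medskip\noindent\textbf{Theorem #1.}\itshape}{\par\medskip}

\newcommand{\sln}[1]{\mathfrak{sl}_{#1}\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\begin{center}
{\Large\textbf{Vector partition functions for weight multiplicities:\\[1mm] gradings, unimodularity and size}}
\bigskip

Claude. Autonomous unpublished manuscript
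\end{center}

\begin{abstract}
Billey, Guillemin and Rassart expressed the weight multiplicities of $\sln{k}$ by one vector partition function. We study how far this theorem can be strengthened. For a simple Lie algebra, we prove that the coefficients of Lusztig's $q$-analogue of the multiplicities form a single partition function if and only if the algebra has type $A$. In type $A$ our polytopes are explicit, nested and invariant under the Weyl group. In every other type we find a ray along which the coefficients are not the Ehrhart function of any rational polytope. For the ordinary multiplicities, we show that a unimodular matrix exists exactly for $A_1$ and $A_2$, which answers a question left open for $\sln{4}$. We also show that for $k\geq4$ no matrix has an optimal chamber complex, and that the original matrix is the smallest possible among Minkowski additive models.
\end{abstract}

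\section{Introduction}

A formula that counts the lattice points of a convex polytope carries more information than an alternating sum does. If the polytope depends linearly on the parameters, the formula is a vector partition function, and positivity and piecewise quasipolynomiality come with it. Billey, Guillemin and Rassart \cite[Theorem 2.1]{BGR} obtained such a formula for the weight multiplicities of $\sln{k}$ from Gelfand-Tsetlin diagrams:
\begin{equation}\label{eqn:BGR}
m_\lambda(\beta)=\phi_{E}\big(B(\lambda,\beta)\big),
\end{equation}
where $B$ is linear and $E$ has $(k-1)(k+2)/2$ rows and $k(k-1)$ columns. Bliem \cite{Bliem} extended \eqref{eqn:BGR} to all semisimple Lie algebras, to Demazure modules and to tensor products, using the cones of Littelmann \cite{Littelmann} and of Berenstein and Zelevinsky \cite{BZ}.

The number $m_\lambda(\beta)$ has a canonical refinement $m_\lambda(\beta)=\sum_dm_\lambda(\beta,d)$, given by the coefficients of Lusztig's $q$-analogue. The formulas above do not detect it. In type $A$ the degree $d$ is computed by the charge statistic, and on Gelfand-Tsetlin diagrams charge is only piecewise linear \cite{KB,BFPS}. Our main theorem determines exactly when \eqref{eqn:BGR} has a graded version.

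\begin{Theorem}{\ref{thm:classification}}
For a complex simple Lie algebra $\g$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\g$ has type $A$.
\item[(ii)] The function $(\lambda,\beta,d)\mapsto m_\lambda(\beta,d)$ has the form $\phi_E(B(\lambda,\beta,d))$ with $B$ linear.
\item[(iii)] For all $\lambda,\beta,d$, the function $t\mapsto m_{t\lambda}(t\beta,td)$ is the Ehrhart function of a rational polytope, possibly empty.
\end{enumerate}
\end{Theorem}

Thus Bliem's extension to all types has no graded counterpart. The obstruction comes from Ehrhart-Macdonald reciprocity, which Kahle and Micha{\l}ek \cite{KM} used for the same purpose with plethysm coefficients. In type $A$ we give the polytopes explicitly.

\begin{Theorem}{\ref{thm:graded}}
For $\sln{k}$, the number $m_\lambda(\beta,d)$ counts the Gelfand-Tsetlin diagrams with top row $(\lambda_2,\ldots,\lambda_k)$ that satisfy the linear inequalities \eqref{eqn:admissible} and on which the linear function \eqref{eqn:degree} equals $d$.
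\end{Theorem}

For a fixed dominant $\beta$, one would expect some convex model to exist, in view of the generalized Demazure crystals of Blasiak, Morse and Pun \cite{BMP} and the string polytopes of Fujita \cite{Fujita}. Our argument uses neither, and it treats all weights $\beta$ at once. The polytope is unchanged when $\beta$ is permuted, and it grows when $\beta$ decreases in dominance order. This gives a polyhedral form of Lascoux's atomic decomposition \cite{Lascoux} (Corollary~\ref{cor:atoms}).

We then ask whether the matrix in \eqref{eqn:BGR} can be improved. The matrix found in \cite{BGR} for $\sln{4}$ is not unimodular, and the existence of a unimodular one is left open in \cite[Section 7.2]{BGR}.

\begin{Theorem}{\ref{thm:unimodular}}
The weight multiplicities of a simple Lie algebra have the form \eqref{eqn:BGR} with $E$ unimodular if and only if the algebra has type $A_1$ or $A_2$.
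\end{Theorem}

The chamber complex computed in \cite{BGR} for $\sln{4}$ has 1202 maximal cones where 612 would suffice. Theorem~\ref{thm:chambers} shows that for $k\geq 4$ every choice of $E$ produces superfluous walls. Our last result concerns the size of the matrix. Its first part assumes that the polytopes are Minkowski additive in $\lambda$, as Gelfand-Tsetlin polytopes are. We have not been able to remove this hypothesis.

\begin{Theorem}{\ref{thm:size}}
In an additive model for the weight multiplicities of $\sln{k}$, the matrix has at least $(k-1)(k+2)/2$ rows and $k(k-1)$ columns, and both bounds are attained. In any model for the graded multiplicities, it has at least $2^k-2$ columns.
\end{Theorem}

\subsection{Graded multiplicities}

Let $\delta$ be half the sum of the positive roots of $\g$, and define $\mathcal P_q$ by $\prod_{\alpha>0}(1-qe^\alpha)^{-1}=\sum_v\mathcal P_q(v)e^v$. For dominant $\lambda$ and $\beta$, Lusztig's $q$-analogue \cite{Lusztig} is the sum over the Weyl group
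\begin{equation}\label{eqn:Lusztig}
K_{\lambda\beta}(q)=\sum_\sigma(-1)^{l(\sigma)}\,\mathcal P_q\big(\sigma(\lambda+\delta)-(\beta+\delta)\big).
\end{equation}
We have $K_{\lambda\beta}(1)=m_\lambda(\beta)$. The polynomial is monic of degree $\hgt(\lambda-\beta)$ if $\beta$ is a weight of $V_\lambda$, and it is zero otherwise. For an arbitrary weight $\beta$ with dominant conjugate $\beta^+$, we define the \emph{graded multiplicities} by
\[
\sum_d m_\lambda(\beta,d)\,q^d=q^{\hgt(\lambda-\beta^+)}K_{\lambda\beta^+}(q^{-1}).
\]
These are Kazhdan-Lusztig polynomials of an affine Weyl group \cite{Lusztig,Kato}.

For $\beta=0$ we use two descriptions due to Kostant \cite{Kostant} and Hesselink \cite{Hesselink}.
\begin{enumerate}
\item[(K1)] $K_{\lambda0}(q)$ is the graded multiplicity of $V_\lambda$ in $S(\g)$, divided by that of the trivial module.
\item[(K2)] Let $(e,h,f)$ be a principal $\mathfrak{sl}_2$-triple and let $\lambda$ lie in the root lattice. Then $K_{\lambda0}(q)$ is the trace of $q^{h/2}$ on the subspace of $V_\lambda$ killed by the centralizer $\g^e$.
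\end{enumerate}

\subsection{Tableaux and charge}

We follow \cite{Fulton} for row insertion, Knuth equivalence $\equiv$ and the RSK correspondence. A tableau is identified with its row word, read from the bottom row up, and $\overline T$ denotes $T$ without its first row. Put $n(\beta)=\sum_i(i-1)\beta_i$, so that $\hgt(\lambda-\beta)=n(\beta)-n(\lambda)$ in type $A$.

Lascoux and Sch\"utzenberger \cite{LS} (see also \cite{SW}) defined the charge $\ch$ of a word whose content is a partition $\beta$. It is constant on Knuth classes, it equals $n(\beta)$ on the weakly increasing word, and $\ch(wa)=\ch(aw)+1$ for every letter $a\neq1$. They proved that
\begin{equation}\label{eqn:LS}
K_{\lambda\beta}(q)=\sum_Tq^{\ch(T)},
\end{equation}
where $T$ runs over the semistandard tableaux of shape $\lambda$ and content $\beta$.

\subsection{Partition functions and Ehrhart functions}

For an integer matrix $E$ with $n$ columns and $\ker E\cap\R^n_{\geq0}=0$, let $\phi_E(b)$ be the number of integer points of the polytope $P_b=\{x\in\R_{\geq0}^n: Ex=b\}$. A \emph{model} for a function $f$ is a pair $(E,B)$, with $B$ a rational linear map, such that $f(v)=\phi_E(Bv)$ on the domain of $f$. If $E$ has full row rank, its \emph{chamber complex} is the common refinement of the cones spanned by its column bases, and $\phi_E$ is quasipolynomial on each maximal cone \cite{Sturmfels}. Such an $E$ is \emph{unimodular} if its nonzero maximal minors are $\pm1$. In that case $P_b$ is a lattice polytope whenever $b$ is integral.

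The \emph{Ehrhart function} of a rational polytope $P$ is $t\mapsto|tP\cap\Z^n|$, for $t\geq1$. If $P$ is nonempty, it is given by a quasipolynomial $L$ with $L(0)=1$. Ehrhart-Macdonald reciprocity says that $(-1)^{\dim P}L(-1)$ counts the lattice points in the relative interior of $P$ \cite[Section 4.6]{Stanley}.

\section{The graded multiplicity function in type $A$}\label{sec:graded}

Fix $k\geq2$ and put $r=k-1$. Multiplicities do not change when a constant is added to all coordinates of $\lambda$ and $\beta$. We may therefore take $\lambda=(\lambda_1,\ldots,\lambda_k)$ to be a partition, and $\beta\in\Z^k$ to have the same sum.

\begin{definition}
A \emph{reduced diagram} for $\lambda$ is an integer array $D=(\nu^c_h)$, indexed by $c,h\geq1$ with $c+h\leq k$, such that
\begin{equation}\label{eqn:GT}
\nu^1_h=\lambda_{h+1},\qquad \nu^c_h\geq\nu^{c+1}_h\geq\nu^c_{h+1}.
\end{equation}
Its \emph{degree} is
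\begin{equation}\label{eqn:degree}
\deg D=\sum_{c,h}\,(\nu^c_h-\lambda_{c+h}).
\end{equation}
\end{definition}

We unroll $D$ into a sequence. Set $\nu^0=\nu^1$, set $\nu^c_h=0$ for $c+h>k$, and put
\begin{equation}\label{eqn:unroll}
x_{cr+k-h}=\nu^c_h\qquad(c\geq0,\ 1\leq h\leq r).
\end{equation}
The result is a \emph{profile}, by which we mean an integer sequence $(x_j)_{j\geq1}$ with $x_j\geq x_{j+r}$ for all $j$ and $x_j=0$ for $j>kr$. For any profile, let
\[
A_j=\sum_{i=j}^{j+r}(x_i-x_{i+r})\ \geq 0.
\]

\begin{definition}
A \emph{walk} of length $s$ is a sequence $j_1,\ldots,j_s$ in $\{1,\ldots,kr\}$ with $j_1>r^2$ and $j_{l+1}\geq j_l-r$ for all $l$. A profile, or a reduced diagram, is \emph{$\beta$-admissible} if
\begin{equation}\label{eqn:admissible}
A_{j_1}+\cdots+A_{j_s}\leq\sum_{i\in I}\beta_i
\end{equation}
for every nonempty $I\subseteq\{1,\ldots,k\}$ and every walk of length $s=|I|$.
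\end{definition}

Section~\ref{sec:A2A3} lists these inequalities for $k=3$ and $k=4$.

\begin{theorem}\label{thm:graded}
The number of $\beta$-admissible reduced diagrams for $\lambda$ of degree $d$ is $m_\lambda(\beta,d)$. Consequently there are integer matrices $E_k$ and $B_k$ such that
\[
m_\lambda(\beta,d)=\phi_{E_k}\big(B_k(\lambda,\beta,d)\big)
\]
for all dominant weights $\lambda$ of $\sln{k}$, all weights $\beta$ and all $d\in\Z$. Deleting the last row of both matrices gives a model for $m_\lambda(\beta)$.
\end{theorem}

The proof uses a process that we call \emph{cyclic insertion}. It carries out, one row at a time, the catabolism of Lascoux and Sch\"utzenberger (see \cite{Lascoux,SW,Blasiak}). A \emph{row} is a weakly increasing word in $1,\ldots,k$. Start with rows $C_0,w_1,\ldots,w_r$. For $j=1,2,\ldots$, insert the letters of $w_j$ in order into the row $C_{j-1}$. Call the resulting row $C_j$, and let $w_{j+r}$ be the row formed by the bumped letters. We prove the following in Section~\ref{sec:insertion}.

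\begin{proposition}\label{prop:insertion}
Let $\beta\in\N^k$. The map $(C_0,w_1,\ldots,w_r)\mapsto(|w_j|)_{j\geq1}$ is a bijection from the $k$-tuples of rows of total content $\beta$ onto the $\beta$-admissible profiles.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
Both numbers are symmetric in $\beta$, and both vanish if some $\beta_i<0$. So we assume that $\beta$ is a partition.

Run cyclic insertion on a tuple of content $\beta$. Put $x_j=|w_j|$ and define $\nu^c_h$ by \eqref{eqn:unroll}. Let $(P_c,Q_c)$ be the RSK pair of the rows $C_{cr},w_{cr+1},\ldots,w_{cr+r}$, recorded with the labels $0,1,\ldots,r$. The first row of $P_c$ is $C_{cr+r}$. The first row of $Q_c$ consists of zeros followed by the weakly increasing word $b_c$ with $x_{cr+i}-x_{cr+r+i}$ letters $i$, for $1\leq i\leq r$. Moreover $(\overline P_c,\overline Q_c)$ is the RSK pair of the bumped rows $w_{cr+r+1},\ldots,w_{cr+2r}$, recorded with the labels $1,\ldots,r$.

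These bumped rows are the rows that define $(P_{c+1},Q_{c+1})$, without the one labelled $0$. By the symmetry of RSK, and because erasing the smallest letters preserves Knuth equivalence, we get
\begin{equation}\label{eqn:cat}
P_{c+1}\equiv C_{cr+r}\,\overline P_c,\qquad \overline Q_c\equiv\overline Q_{c+1}\,b_{c+1}.
\end{equation}
Since $x_j=0$ for $j>kr$, the tableaux $\overline P_r$ and $\overline Q_r$ are empty. Hence $\overline Q_0\equiv b_r\cdots b_2b_1$.

Let $L$ be the tableau of shape $(\lambda_2,\ldots,\lambda_k)$ in which every column of height $h$ contains $r-h+1,\ldots,r$. Let $Q^*$ be $L$ with a row of $\lambda_1$ zeros placed on top. A word is Knuth equivalent to $L$ if and only if it has the content of $L$ and each of its prefixes has at least as many letters $i+1$ as letters $i$, for $1\leq i<r$. This is the characterization of reverse lattice words in \cite[Section 5.2]{Fulton}, with both the word and the alphabet reversed.

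The word $b_r\cdots b_c$ has $x_{cr+i}$ letters $i$. It suffices to test the prefixes that end just after the letters $\leq i$ of some $b_c$. So the prefix condition on $b_r\cdots b_1$ reads $x_{cr+i}\leq x_{cr+r+i+1}$ for $c\geq1$ and $1\leq i<r$. Equivalently, $\nu^c_{h+1}\leq\nu^{c+1}_h$ for $c\geq 1$ and $1\leq h<r$. As $\nu^k=0$, these inequalities force $\nu^c_h=0$ for $c+h>k$. The content condition reads $\nu^1=(\lambda_2,\ldots,\lambda_k)$, and $b_0$ is empty exactly when $\nu^0=\nu^1$. Therefore $Q_0=Q^*$ if and only if $x$ is the profile of a reduced diagram for $\lambda$.

By RSK and Proposition~\ref{prop:insertion}, we now have a bijection $P_0\mapsto D$ from the tableaux of shape $\lambda$ and content $\beta$ to the $\beta$-admissible reduced diagrams. The word of $P_c$ is $\overline P_c\,C_{cr+r}$, and $\overline P_c$ has $|\nu^{c+1}|$ letters, none equal to $1$. So \eqref{eqn:cat} gives $\ch(P_{c+1})=\ch(P_c)+|\nu^{c+1}|$. Since $P_r$ is a single row,
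\[
\ch(P_0)=n(\beta)-\sum_{c=1}^r|\nu^c|=n(\beta)-n(\lambda)-\deg D .
\]
The first assertion now follows from \eqref{eqn:LS}.

To obtain the matrices, replace $\lambda_i$ and $\beta_i$ by $\lambda_i-\lambda_k$ and $\beta_i-\lambda_k$. Take as variables the $\binom{k-1}2$ differences $\nu^c_h-\lambda_{c+h}$ with $c\geq2$, which are nonnegative and bounded by \eqref{eqn:GT}. Add a slack variable for each inequality in \eqref{eqn:GT} and \eqref{eqn:admissible}, and let $\deg D=d$ be the last equation. If $\lambda-\beta$ is not in the root lattice, then $\beta_1-\lambda_k$ is not an integer. The equations with $I=\{1\}$ then have no integer solution, as required.
\end{proof}

Let $G_s(D)$ be the maximum of $A_{j_1}+\cdots+A_{j_s}$ over the walks of length $s$, and let $G_0=0$. Put
\[
\mu(D)=\big(|\lambda|-G_{k-1},\ G_{k-1}-G_{k-2},\ \ldots,\ G_1-G_0\big).
\]

\begin{corollary}\label{cor:atoms}
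If $G_k(D)\leq|\lambda|$, then $\mu(D)$ is a partition. Summing over the reduced diagrams with this property, we have
\[
\sum_{\beta,d}m_\lambda(\beta,d)\,q^de^\beta=\sum_Dq^{\deg D}\sum_{\beta\in\Z^k\cap\,\mathrm{conv}(\mathfrak S_k\cdot\mu(D))}e^\beta .
\]
\end{corollary}

\begin{proof}
Take an optimal walk of length $s$. Repeating its last entry and deleting its last entry give $G_{s+1}-G_s\geq A_{j_s}\geq G_s-G_{s-1}$. Hence $\mu(D)$ is weakly decreasing when $G_k\leq|\lambda|$, which is condition \eqref{eqn:admissible} for $|I|=k$. For $|I|<k$, condition \eqref{eqn:admissible} says that $\sum_{i\in I}\beta_i$ is at least the sum of the $|I|$ smallest parts of $\mu(D)$. These inequalities define the permutahedron of $\mu(D)$.
\end{proof}

\section{Cyclic insertion}\label{sec:insertion}

To prove Proposition~\ref{prop:insertion}, we write cyclic insertion as a piecewise linear recurrence and solve it by lifting it to a subtraction-free identity. For this way of treating insertion, see Noumi and Yamada \cite{NY}. Our recurrence is a form of the octahedron recurrence \cite{Speyer}.

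\subsection{The recurrence}

Let $W_j(p)$ be the number of letters $\leq p$ in $w_j$, and write $w_j(p)=W_j(p)-W_j(p-1)$. Only letters $<p$ can bump a $p$, and those of $w_j$ are inserted before its letters $p$. Exactly $W_{j+r}(p-1)$ of them bump a letter $<p$. Each of the others bumps a $p$ as long as one is left. The rows $C_{j-1},w_j,\ldots,w_{j+r-1}$ have total content $\beta$, so
\[
w_{j+r}(p)=\min\Big\{W_j(p-1)-W_{j+r}(p-1),\ \beta_p-\sum_{i=j}^{j+r-1}w_i(p)\Big\}.
\]
Equivalently,
\begin{equation}\label{eqn:local}
\min\Big\{W_j(p-1)-W_{j+r}(p),\ \beta_p-\sum_{i=j}^{j+r}w_i(p)\Big\}=0\qquad(j\geq1,\ 1\leq p\leq k).
\end{equation}
In particular $W_{j+r}(p)\leq W_j(p-1)$. It follows that $w_j$ is empty for $j>kr$, so $(|w_j|)$ is a profile.

\begin{lemma}\label{lemma:backward}
For every profile $x$ there is a unique integer array $W_j(p)$, with $j\geq1$ and $0\leq p\leq k$, that satisfies \eqref{eqn:local}, vanishes for $j>kr$, and has $W_j(k)=x_j$. Its entries are nonnegative. The profile comes from a tuple of rows of content $\beta$ if and only if $W_j(0)=0$ for all $j$, and the tuple is then unique.
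\end{lemma}

\begin{proof}
Equation \eqref{eqn:local} holds trivially for $j>kr$. For the other $j$ it says
\[
W_j(p-1)=\max\Big\{W_{j+r}(p),\ W_j(p)+\sum_{i=j+1}^{j+r}w_i(p)-\beta_p\Big\}.
\]
This determines the array by decreasing induction on $p$, and for each $p$ on $j$.

Suppose that $0\leq W_{j+r}(p)\leq W_j(p)$ for all $j$, which is true for $p=k$. If $w_i(p)\geq0$ for all $i>j$, then \eqref{eqn:local} at $j+1$ gives $\sum_{i=j+1}^{j+r}w_i(p)\leq\beta_p$. Both terms in the maximum are then at most $W_j(p)$, so $w_j(p)\geq0$. Thus all $w_j(p)$ are nonnegative, and
\[
0\leq W_{j+2r}(p)\leq W_{j+r}(p-1)\leq W_{j+r}(p)\leq W_j(p-1).
\]
So the supposition passes from $p$ to $p-1$.

The condition $W_j(0)=0$ is clearly necessary, and the array determines the tuple. Conversely, assume the condition. For $1\leq j\leq r$, let $w_j$ have $w_j(p)$ letters $p$. Let $C_0$ have $\beta_p-\sum_{i=1}^rw_i(p)$ letters $p$, a number that is nonnegative by \eqref{eqn:local} at $j=1$. Solving \eqref{eqn:local} for $W_{j+r}(p)$ shows, by increasing induction, that cyclic insertion of this tuple reproduces the array.
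\end{proof}

\subsection{A determinantal solution}

Let $Y_1,\ldots,Y_J$ be indeterminates, and put $Y_j=0$ for $j>J$. Define polynomials $F_j(z)$, for $j\geq 1$, by $F_j=1$ for $j>J$ and
\begin{equation}\label{eqn:F}
F_j=F_{j+1}+zY_jF_{j+r+1}.
\end{equation}
Let $\Delta_m=\prod_{p<p'\leq m}(z_p-z_{p'})$. For $m\geq0$ and $i>(m-1)r$, set
\[
\tau^m_i=\Delta_m^{-1}\det\Big(z_p^{\,m-l}F_{i-(l-1)r}(z_p)\Big)_{l,p=1}^m,\qquad\tau^0_i=1 .
\]
An \emph{$i$-array} is a filling $T$ of a Young diagram by integers $\leq J$ such that
\[
T(1,1)\geq i,\qquad T(l,c+1)>T(l,c)+r,\qquad T(l+1,c)\geq T(l,c)-r .
\]
These are a flagged version of Gasharov's $P$-tableaux \cite{Gasharov}.

\begin{lemma}\label{lemma:tau}
We have
\begin{equation}\label{eqn:positive}
\tau^m_i=\sum_\kappa s_\kappa(z_1,\ldots,z_m)\sum_T\prod_{(l,c)\in\kappa}Y_{T(l,c)},
\end{equation}
where $\kappa$ runs over the partitions with at most $m$ parts and $T$ over the $i$-arrays of shape $\kappa$. For $i>mr$,
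\begin{equation}\label{eqn:bilinear}
\tau^{m+1}_i\tau^m_{i+1}=\tau^{m+1}_{i+1}\tau^m_i+z_{m+1}Y_i\,\tau^m_{i-r}\tau^{m+1}_{i+r+1}.
\end{equation}
\end{lemma}

\begin{proof}
By the Cauchy-Binet formula, the coefficient of $s_\kappa$ in $\tau_i^m$ is
\[
\det\big([z^{\kappa_h-h+l}]\,F_{i-(l-1)r}\big)_{h,l=1}^m .
\]
Consider lattice paths with level steps $(t,y)\to(t+1,y)$ of weight $1$ and up steps $(t,y)\to(t+1,y+1)$ of weight $Y_{t+ry}$. By \eqref{eqn:F}, $[z^a]F_{t+ry}$ is the total weight of the paths from $(t,y)$ with $a$ up steps. By the Lindstr\"om-Gessel-Viennot lemma, the determinant counts disjoint families in which the $l$th path starts at $(i,1-l)$ and has $\kappa_l$ up steps. Let the $c$th up step of the $l$th path start at abscissa $t(l,c)$. The paths are disjoint exactly when $t(l+1,c)\geq t(l,c)$ throughout. Putting $T(l,c)=t(l,c)+r(c-l)$ gives \eqref{eqn:positive}.

For \eqref{eqn:bilinear}, put $y_l=Y_{i-(l-1)r}$ and consider the vectors
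\[
v_l=\big(z_p^{\,m+1-l}F_{i+1-(l-1)r}(z_p)\big)_{p=1}^{m+1}\qquad(0\leq l\leq m+1).
\]
By \eqref{eqn:F}, the vector $v_l+y_lv_{l-1}$ has coordinates $z_p^{\,m+1-l}F_{i-(l-1)r}(z_p)$. Write $[t]$ for the determinant of $v_0,\ldots,v_{m+1}$ with $v_t$ omitted. Write $[s,t]$ for the determinant with $v_s$, $v_t$ and the last coordinate omitted, and put $[t,t]=0$. With $\pi_m=z_1\cdots z_m$, multilinearity gives
\begin{align*}
\Delta_{m+1}\tau^{m+1}_i&=\sum_{t=0}^{m+1}y_1\cdots y_t\,[t], & \pi_m\Delta_m\tau^m_{i+1}&=[0,m+1],\\
\pi_m\Delta_m\tau^m_i&=\sum_{t=0}^{m}y_1\cdots y_t\,[t,m+1], & \Delta_{m+1}\tau^{m+1}_{i+1}&=[0],\\
\Delta_m\tau^m_{i-r}&=\sum_{t=1}^{m+1}y_2\cdots y_t\,[0,t], & \pi_{m+1}\Delta_{m+1}\tau^{m+1}_{i+r+1}&=[m+1].
\end{align*}
After multiplication by $\pi_m\Delta_m\Delta_{m+1}$, equation \eqref{eqn:bilinear} therefore follows term by term from
\[
[t]\,[0,m+1]=[0]\,[t,m+1]+[m+1]\,[0,t].
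\]
This is a three-term Pl\"ucker relation for $v_0,\ldots,v_{m+1}$ and the last unit vector.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:insertion}]
Let $x$ be a profile, let $W$ be its array from Lemma~\ref{lemma:backward}, and put $u_j(p)=\sum_{i\geq j}W_i(p)$. We must show that $u_1(0)=0$ if and only if $x$ is $\beta$-admissible. In these variables \eqref{eqn:local} becomes
\[
u_j(p-1)+u_{j+r+1}(p)=\max\big\{u_{j+1}(p-1)+u_{j+r}(p),\ u_j(p)+u_{j+r+1}(p-1)-\beta_p\big\}.
\]
For $0\leq m\leq k$ and $i>(m-1)r$, define
\[
e^m_i=u_{i-(m-1)r}(k-m)-u_{i+r}(k).
\]
Then $e^0_i=0$ and $e^k_{r^2+1}=u_1(0)$. With $J=2kr$, we also have $e^m_i=0$ for $i>J$. Now take $p=k-m$ and $j=i-mr$ in the recurrence. Since $A_i=u_i(k)-u_{i+r}(k)-u_{i+r+1}(k)+u_{i+2r+1}(k)$, we get
\[
e^{m+1}_i+e^m_{i+1}=\max\big\{e^{m+1}_{i+1}+e^m_i,\ A_i-\beta_{k-m}+e^m_{i-r}+e^{m+1}_{i+r+1}\big\}.
\]

Substitute $Y_j=\theta^{A_j}$ for $j\leq J$, and $z_p=\theta^{-\beta_{k+1-p}}$. By \eqref{eqn:positive}, each $\tau^m_i$ becomes a nonzero Laurent polynomial in $\theta$ with nonnegative coefficients, equal to $1$ if $m=0$ or $i>J$. Taking degrees in \eqref{eqn:bilinear}, for $i\leq J$, gives the recurrence just displayed. Hence $e^m_i=\deg\tau^m_i$, by induction on $m$ and decreasing induction on $i$.

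Let $\sigma_s$ be the sum of the $s$ smallest coordinates of $\beta$. The degree of $s_\kappa(z_1,\ldots,z_k)$ is $-\sum_c\sigma_{\kappa'_c}$, where the $\kappa'_c$ are the column lengths of $\kappa$. So \eqref{eqn:positive} gives
\[
u_1(0)=\max_T\ \sum_c\Big(\sum_{l=1}^{\kappa'_c}A_{T(l,c)}-\sigma_{\kappa'_c}\Big),
\]
where $T$ runs over the $(r^2+1)$-arrays with at most $k$ rows, including the empty one. Each column of such an array is itself such an array. Thus the maximum is $0$ if and only if no single column makes a positive contribution.

A single column with entries $\leq kr$ is the same thing as a walk. Entries above $kr$ have $A_j=0$, and lowering them to $kr$ produces a walk without decreasing the sum. So the condition is exactly \eqref{eqn:admissible}.
\end{proof}

\section{The other simple Lie algebras}\label{sec:other}

\begin{theorem}\label{thm:classification}
For a complex simple Lie algebra $\g$, the following are equivalent: (i) $\g$ has type $A$; (ii) the function $m_\lambda(\beta,d)$ has a model; (iii) for all $\lambda,\beta,d$, the function $t\mapsto m_{t\lambda}(t\beta,td)$ is the Ehrhart function of a rational polytope, possibly empty.
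\end{theorem}

A connected Dynkin diagram that is not of type $A$ has a subdiagram $C_2$, $G_2$ or $D_4$. We first compute a generating function in each of these cases, and then show that it is incompatible with reciprocity.

\subsection{Three generating functions}

Series of this kind in low rank go back to Couture and Sharp \cite{CS}. We derive the three that we need. Weights of $C_2$ and $D_4$ are written in the usual orthonormal coordinates, and $\omega$ is the highest weight of the $7$-dimensional module of $G_2$.

\begin{lemma}\label{lemma:series}
In types $C_2$, $D_4$ and $G_2$ respectively,
\begin{align}
\sum_\lambda K_{\lambda0}(q)\,u^{\lambda_1}v^{\lambda_2}&=\frac{1+q^4u^3v}{(1-qu^2)(1-q^3u^2)(1-q^2uv)(1-q^2u^2v^2)},\label{eqn:C2}\\
\sum_mK_{(m,m,0,0),0}(q)\,w^m&=\frac{1+q^{12}w^3}{(1-qw)(1-q^3w)^2(1-q^5w)(1-q^4w^2)(1-q^8w^2)},\label{eqn:D4}\\
\sum_mK_{m\omega,0}(q)\,w^m&=\frac{1+q^6w^3}{(1-q^3w)(1-q^2w^2)(1-q^4w^2)(1-q^3w^3)}.\label{eqn:G2}
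\end{align}
\end{lemma}

\begin{proof}
Take $0<q<1$. By (K1) and Weyl's integration formula, $K_{\lambda0}(q)=\int\chi_\lambda\Theta\big/\int\Theta$. Here the integrals are over the compact torus, and $\Theta=\prod_\alpha(1-e^\alpha)/(1-qe^\alpha)$ is a product over all roots.

Gustafson's integral \cite{Gustafson}, with its base set equal to $0$, says the following. For $|t_0|,\ldots,|t_3|<1$, the integral over the $n$-torus of
\[
\prod_{i<j}\frac{1-x_i^{\pm1}x_j^{\pm1}}{1-qx_i^{\pm1}x_j^{\pm1}}\ \prod_i\frac{1-x_i^{\pm2}}{\prod_{a}(1-t_ax_i^{\pm1})}
\qquad\text{is}\qquad
c\,\prod_{j=1}^n\frac{1-q^{n+j-2}t_0t_1t_2t_3}{\prod_{a<b}(1-q^{j-1}t_at_b)},
\]
where all choices of signs are multiplied together and $c\neq 0$ does not depend on the $t_a$.

Put $w=uv$ and $R(y)=(1-yu^2)(1-yw)(1-yv^2)$. Littlewood's Cauchy identities read
\[
\sum_{\lambda_1\geq\lambda_2\geq0}\chi_\lambda(x)\,s_\lambda(u,v)=\frac{N}{\prod_i(1-ux_i^{\pm1})(1-vx_i^{\pm1})},
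\]
with $N=1-w$ for $C_2$ and $N=R(1)$ for $D_4$.

\emph{Type $C_2$.} Take $(t_a)=(\sqrt q,-\sqrt q,u,v)$. This gives
\[
\sum_\lambda K_{\lambda0}(q)\,s_\lambda(u,v)=\frac{(1+q^2w)(1+q^3w)}{(1-qw)(1-qu^2)(1-qv^2)(1-q^3u^2)(1-q^3v^2)} .
\]
Let $H$ be the right side of \eqref{eqn:C2}. It involves only monomials with $\lambda_1\geq\lambda_2$, so it suffices to check that $(uH(u,v)-vH(v,u))/(u-v)$ is the series just found. For $h=(1+abu^3v)/((1-au^2)(1-bu^2))$, direct expansion gives
\[
\frac{u\,h(u,v)-v\,h(v,u)}{u-v}=\frac{(1-abw^2)(1+aw)(1+bw)}{(1-au^2)(1-av^2)(1-bu^2)(1-bv^2)} .
\]
Setting $a=q$, $b=q^3$ and dividing by $(1-q^2w)(1-q^2w^2)$ completes the check.

\emph{Type $D_4$.} Let $(t_a)$ tend to $(1,-1,u,v)$ through real values, which is allowed by dominated convergence. After regrouping factors we get
\[
\sum_\lambda K_{\lambda0}(q)\,s_\lambda(u,v)=\frac{(1+q^3w)(1+q^5w)(1-q^8w^2)(1-q^{12}w^2)}{(1-qw)(1-q^3w)}\cdot\frac1{R(q^2)R(q^4)R(q^6)} .
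\]
We want the terms $s_{(m,m)}=w^m$, which form the $\mathrm{SL}_2$-invariant part. The invariant part of $1/(R(y_1)R(y_2)R(y_3))$ is the Hilbert series of the $\mathrm{SO}_3$-invariants of three vectors. This ring is a free module over the polynomial ring in the six scalar products, with basis $1$ and the determinant. Its series is therefore
\[
\frac{1+y_1y_2y_3w^3}{\prod_{i\leq j}(1-y_iy_jw^2)} .
\]
Substituting $y_i=q^{2i}$ and cancelling gives \eqref{eqn:D4}.

\emph{Type $G_2$.} Let $S$ be the coordinate ring of the invariant quadric cone in $V_\omega$. Its part of degree $m$ is $V_{m\omega}$. The weights of $V_\omega$ are $0$ and $\pm\epsilon_i$, where $\epsilon_1+\epsilon_2+\epsilon_3=0$. Counting monomials of weight zero gives
\[
\sum_mK_{m\omega,0}(1)\,w^m=\frac{1-w^2}{(1-w)(1-w^2)^3}\sum_{j\in\Z}w^{3|j|},
\]
which is \eqref{eqn:G2} at $q=1$. By (K2), it is therefore enough to find a subspace of $S^{\g^e}$ whose Hilbert series is the right side of \eqref{eqn:G2}.

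The principal nilpotent $e$ acts on $V_\omega$ with one Jordan block. Identify $V_\omega$ with $\C[z]/(z^7)$, so that $e$ is multiplication by $z$ and $h/2$ acts on $z^i$ by $i-3$. The exponents of $G_2$ are $1$ and $5$, so $\g^e$ acts by multiplication by linear combinations of $z$ and $z^5$. The quadric is $[z^6]\,f(z)f(-z)=0$.

Let $\zeta$ be a primitive cube root of unity. The products $\Phi_2=f(z)f(-z)$ and $\Phi_3=f(z)f(\zeta z)f(\zeta^2z)$ do not change when $f$ is multiplied by $\exp(az+bz^5)$. Hence $f_0=f(0)$ and the coefficients $[z^i]\Phi_m$ lie in $S^{\g^e}$. Their bidegrees are $q^3w$ and $q^{3m-i}w^m$.

Where $f_0\neq0$, write $f=f_0\exp(p_1z+\cdots+p_6z^6)$. On the quadric, $p_6$ is a polynomial in $p_2$ and $p_4$, and $f_0,p_1,\ldots,p_5$ are free coordinates. We find
\[
[z^4]\Phi_2=2f_0^2(p_4+p_2^2),\quad[z^2]\Phi_2=2f_0^2p_2,\quad[z^6]\Phi_3=f_0^3\big(3p_6+\tfrac92p_3^2\big),\quad[z^3]\Phi_3=3f_0^3p_3 .
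\]
So $f_0$ and the first three of these functions are algebraically independent and even in $p_3$, while the last one is odd in $p_3$. The elements $1$ and $[z^3]\Phi_3$ thus generate a free module over the polynomial ring in the other four. This module has the required series.
\end{proof}

\subsection{The obstruction}

\begin{lemma}\label{lemma:reciprocity}
Let $\phi_M$ be a partition function, where $M$ has full row rank and the sum of its columns is $\sigma$. Let $\varepsilon$ be an integer vector such that $\gamma=\sigma-\varepsilon$ lies in the interior of a maximal cone of the chamber complex. Put $f(t)=\phi_M(t\gamma)+\phi_M(t\gamma-\varepsilon)$. If $f(1)=0$, then $f$ is not the Ehrhart function of a rational polytope.
\end{lemma}

\begin{proof}
Let $p$ be the quasipolynomial of that cone, and let $\eta=(-1)^{\dim\ker M}$. Suppose that $b$ and $b-\sigma$ are integer vectors interior to the cone. The Ehrhart quasipolynomial of $P_b$ is $p(tb)$. The interior lattice points of $P_b$ are the strictly positive integer solutions of $Mx=b$, and there are $p(b-\sigma)$ of them. Hence $p(-b)=\eta\,p(b-\sigma)$. Both sides are quasipolynomials, so this holds for all integer $b$.

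The quasipolynomial $g(t)=p(t\gamma)+p(t\gamma-\varepsilon)$ agrees with $f(t)$ for large $t$, and
\[
g(-1)=\eta\,\big(p(\gamma-\sigma)+p(\gamma+\varepsilon-\sigma)\big)=\eta\,\big(p(-\varepsilon)+p(0)\big)=\eta\,g(0).
\]
Suppose that $f$ is the Ehrhart function of $P$. Then $P$ is nonempty, because $f$ is not identically zero, and $g$ is its Ehrhart quasipolynomial. So $g(0)=1$ and $|g(-1)|=1$. By reciprocity $P$ contains a lattice point, which contradicts $f(1)=0$.
\end{proof}

\begin{lemma}\label{lemma:Levi}
Let $J$ be a subdiagram of the Dynkin diagram of $\g$, and let $\lambda'$ be a dominant element of the root lattice of $J$. There are dominant weights $\lambda,\beta$ of $\g$ such that $K_{t\lambda,t\beta}(q)=K^J_{t\lambda',0}(q)$ for all $t\geq1$.
\end{lemma}

\begin{proof}
Write $\lambda'=\sum_{j\in J}n_j\alpha_j$ with $n_j\geq0$. Put $\lambda=\sum_{j\in J}\langle\lambda',\alpha_j^\vee\rangle\,\omega_j$ and $\beta=\lambda-\sum_jn_j\alpha_j$. Then $\langle\beta,\alpha_i^\vee\rangle$ is zero for $i\in J$ and nonnegative for $i\notin J$.

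In a nonzero term of \eqref{eqn:Lusztig}, the argument of $\mathcal P_q$ and the vector $(t\lambda+\delta)-\sigma(t\lambda+\delta)$ are nonnegative combinations of simple roots, with sum $t(\lambda-\beta)$. So both are supported on $J$. Since $t\lambda+\delta$ is regular, $\sigma$ lies in the Weyl group of $J$. The sum is therefore the one that defines $K^J_{t\lambda',0}(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Theorem~\ref{thm:graded} shows that (i) implies (ii), and (ii) implies (iii) because $B$ is linear.

Each series in Lemma~\ref{lemma:series} is the generating function of $\phi_M(b)+\phi_M(b-\varepsilon)$. The columns of $M$ are the exponent vectors in the denominator, and $\varepsilon$ is the exponent vector in the numerator. With the exponent of $q$ listed last, the data are as follows.
\[
\begin{array}{|c|l|c|c|}
\hline
&\text{columns of }M&\varepsilon&\gamma=\sigma-\varepsilon\\ \hline
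C_2&(2,0,1),\ (2,0,3),\ (1,1,2),\ (2,2,2)&(3,1,4)&(4,2,4)\\
D_4&(1,1),\ (1,3),\ (1,3),\ (1,5),\ (2,4),\ (2,8)&(3,12)&(5,12)\\
G_2&(1,3),\ (2,2),\ (2,4),\ (3,3)&(3,6)&(5,6)\\ \hline
\end{array}
\]

For $C_2$, the vector $\gamma$ is the combination of the columns with coefficients $\frac34,\frac14,\frac12,\frac34$, and it is not in the span of any two columns. So it is interior to a maximal cone. By \eqref{eqn:C2} we have $K_{(4,2),0}(q)=q^3+2q^5+q^6+q^7$, so $f(1)=0$.

For $D_4$ and $G_2$, the slope of $\gamma$ lies between the slopes of two columns and equals the slope of none. So $\gamma$ is again interior to a maximal cone. Consider the second coordinate minus the first. It is even and nonnegative on every column, it is odd on $\gamma$, and it equals $-2$ on $\gamma-\varepsilon$. Hence $f(1)=0$.

By Lemma~\ref{lemma:reciprocity}, each of the three types has a function $t\mapsto[q^{ta}]K_{t\lambda',0}(q)$ that is not an Ehrhart function. If $\g$ is not of type $A$, Lemma~\ref{lemma:Levi} identifies one of these functions with $t\mapsto m_{t\lambda}(t\beta,td)$, where $d=\hgt(\lambda-\beta)-a$. So (iii) fails.
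\end{proof}

\begin{remark}
The weights $\beta$ in this proof are dominant, so outside type $A$ there is no model even on the dominant chamber. The theorem concerns linear maps $B$, as in \eqref{eqn:BGR}. We do not know whether a formula $\phi_E(B(\lambda,\beta,d)+c)$, with a constant vector $c$, exists in the other types.
\end{remark}

\section{The size of the matrices}\label{sec:size}

Let $(E,B)$ be a model for the weight multiplicities of $\sln{k}$, with $n$ columns. For dominant $\lambda$, put
\[
\Pi_\lambda=\{(x,\beta)\in\R^n_{\geq0}\times\mathfrak h^*_\R\ :\ Ex=B(\lambda,\beta)\}.
\]
The dilate $t\Pi_\lambda$ has $\dim V_{t\lambda}$ lattice points. By Weyl's dimension formula, $\Pi_\lambda$ is therefore a polytope whose dimension is the number of positive roots not orthogonal to $\lambda$. We call the model \emph{additive} if $\Pi_{\lambda+\mu}=\Pi_\lambda+\Pi_\mu$ for all dominant $\lambda$ and $\mu$.

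\begin{theorem}\label{thm:size}
In an additive model for the weight multiplicities of $\sln{k}$, the matrix has at least $(k-1)(k+2)/2$ rows and $k(k-1)$ columns, and both bounds are attained. In any model for the graded multiplicities, it has at least $2^k-2$ columns.
\end{theorem}

\begin{proof}
Gelfand-Tsetlin polytopes are Minkowski additive in $\lambda$, so the model of \cite{BGR} attains the first two bounds.

Take any additive model. Define the \emph{support} of a column $c$ to be the set of $s$ for which $x_c$ does not vanish identically on $\Pi_{\omega_s}$. Let $M$ be the linear space parallel to $\Pi_\delta$, which has dimension $\binom k2$. For $J\subseteq\{1,\ldots,k-1\}$, let $L_J\subseteq M^*$ be the span of the $x_c$ whose support lies in $J$. By additivity, these are exactly the coordinates that vanish on $\Pi_\lambda$ for $\lambda=\sum_{s\notin J}\omega_s$. This has two consequences.
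\begin{enumerate}
\item The space parallel to $\Pi_\lambda$ is $L_J^\perp$. Hence $\dim L_J=\binom{|J|+1}2$ when $J$ is an interval.
\item If $u\in M$ and $x_c(u)\geq0$ for all $c$ supported in $J$, then $u\in L_J^\perp$. Indeed, a small step in the direction $u$ from a relative interior point of $\Pi_\lambda$ stays in $\Pi_\lambda$.
\end{enumerate}

Let $J=[i,j]$ and $L'=L_{[i+1,j]}+L_{[i,j-1]}$. Both summands contain $L_{[i+1,j-1]}$, so the first consequence gives $\dim L'\leq\dim L_J-1$. Choose $u\in M$ that is killed by $L'$ but not by $L_J$. Applying the second consequence to $u$ and $-u$ gives two columns supported in $J$, one with $x_c(u)<0$ and one with $x_c(u)>0$. Neither functional is in $L'$, so both supports have minimum $i$ and maximum $j$. There are $\binom k2$ intervals, so at least $k(k-1)$ columns have nonempty support.

The kernel of the submatrix formed by the columns with nonempty support is the kernel of the surjection $M\to\mathfrak h_\R^*$. It has dimension $\binom{k-1}2$. Hence the rank of $E$ is at least $k(k-1)-\binom{k-1}2=(k-1)(k+2)/2$.

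Now let $(E,B)$ be any model for the graded multiplicities, and consider the rational polyhedron $\Pi=\{(x,\beta): x\geq0,\ Ex=B(\delta,\beta,0)\}$. Let $\beta$ be rational and $t$ sufficiently divisible. Then $m_{t\delta}(t\beta,0)$ is $1$ if $\beta$ lies in the permutahedron of $\delta$, and $0$ otherwise. So the fibre of $\Pi$ over $\beta$ is a point in the first case and is empty in the second. It follows that $\Pi$ projects isomorphically onto the permutahedron. Thus $\Pi$ has $2^k-2$ facets, and each is cut out by a different coordinate of $x$.
\end{proof}

\begin{remark}
The last bound explains why the system \eqref{eqn:admissible} is large. Admissibility can still be tested in polynomial time, since $G_s$ is the weight of a heaviest walk. We do not know whether a graded model of polynomial size exists when $\beta$ is required to be dominant.
\end{remark}

\section{The cases of $\sln{3}$ ($A_2$) and $\sln{4}$ ($A_3$)}\label{sec:A2A3}

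\subsection{The polytopes}

Recall that $D$ is $\beta$-admissible when each $G_s(D)$ is at most the sum of the $s$ smallest coordinates of $\beta$. For $k=3$, a reduced diagram has one free entry $y$, with $\lambda_2\geq y\geq\lambda_3$. Its degree is $y-\lambda_3$, and
\begin{equation}\label{eqn:A2}
G_1=y,\qquad G_2=y+\lambda_2,\qquad G_3=y+2\lambda_2 .
\end{equation}

For $k=4$, write $\nu^2=(u,v)$ and $\nu^3=(y)$. The degree is $u+v+y-\lambda_3-2\lambda_4$. We have
\begin{gather*}
A_{12}=A_{11}=A_{10}=y,\qquad A_9=u,\qquad A_8=A_7=u+v-y,\\
A_6=\lambda_2+v-y,\qquad A_5=\lambda_2+\lambda_3-u,
\end{gather*}
and $A_j\leq A_5$ for $j<5$. Discarding the walks that \eqref{eqn:GT} makes redundant leaves
\begin{equation}\label{eqn:A3}
\begin{gathered}
G_1=y,\qquad G_2=y+u,\qquad G_3=\max\{y+2u,\ \lambda_2+u+v\},\\
G_4=\max\{y+3u,\ 2\lambda_2+u+2v-y,\ 2\lambda_2+\lambda_3+v\}.
\end{gathered}
\end{equation}
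For example, take $\lambda=(3,2,1,0)$ and $\beta=(2,2,1,1)$. The admissible triples $(u,v,y)$ are $(1,0,0)$, $(1,0,1)$, $(2,0,0)$ and $(1,1,1)$. Their degrees are $0,1,1,2$, in agreement with $K_{\lambda\beta}(q)=q^3+2q^2+q$.

When $\lambda_3=\lambda_4=0$ we have $v=0$, and the polytopes lie in the $(u,y)$-plane. We will need three of them.
\begin{equation}\label{eqn:table}
\begin{array}{|c|c|l|c|}
\hline
\lambda&\beta&\text{vertices}&m_{t\lambda}(t\beta)\\ \hline
(2,1,0,0)&(1,1,1,0)&(0,0),\ (1,0)&t+1\\
(4,2,0,0)&(2,2,1,1)&(0,0),\ (2,0),\ (1,1)&(t+1)^2\\
(5,3,0,0)&(2,2,2,2)&(0,0),\ (2,0),\ (\frac52,\frac12),\ (2,2)&(5t^2+5t+2)/2\\ \hline
\end{array}
\end{equation}
In the last line, the $t$th dilate has $\binom{2t+2}2$ lattice points with $u\leq2t$. It has $\sum_{1\leq i\leq t/2}(2t-4i+1)=\binom t2$ others.

\subsection{Unimodularity}

\begin{theorem}\label{thm:unimodular}
The weight multiplicities of a simple Lie algebra have a model with $E$ unimodular if and only if the algebra has type $A_1$ or $A_2$.
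\end{theorem}

\begin{proof}
For $k=2$, the ungraded matrix of Theorem~\ref{thm:graded} is an identity matrix. For $k=3$, by \eqref{eqn:A2}, it can be taken to be an identity matrix with one extra column of entries $\pm1$. Both are unimodular.

Every other connected diagram contains $C_2$, $G_2$ or $A_3$. Suppose that $(E,B)$ is a unimodular model. If $m_\lambda(\beta)>0$, then $b=B(\lambda,\beta)$ is integral. So $P_b$ is a lattice polytope, and $m_{t\lambda}(t\beta)$ is its Ehrhart polynomial. For $C_2$, equation \eqref{eqn:C2} gives $m_{(t,t)}(0)=\lfloor t/2\rfloor+1$. For $G_2$, the series \eqref{eqn:G2} at $q=1$ has a pole at a primitive cube root of unity. Neither function of $t$ is a polynomial, so Lemma~\ref{lemma:Levi} excludes these two subdiagrams.

If the diagram contains $A_3$, then Lemma~\ref{lemma:Levi} and the last line of \eqref{eqn:table} give a lattice polytope $P_b$ with Ehrhart polynomial $(5t^2+5t+2)/2$. It is a polygon of area $5/2$ with six lattice points, one of which, $x^0$, is interior. Let $S$ be the set of nonzero coordinates of $x^0$. The plane $Z$ parallel to $P_b$ consists of the vectors of $\ker E$ that vanish outside $S$.

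Each edge of $P_b$ is parallel to a line of the form $Z\cap\{x_c=0\}$. A vector $\xi$ spanning this line has minimal support in $\ker E$. By Cramer's rule and unimodularity, $\xi$ can be scaled to have entries $0$ and $\pm1$. Then $x^0+\xi$ and $x^0-\xi$ are lattice points of $P_b$. Three edge directions would thus give seven lattice points, so there are only two. Hence $P_b$ is a lattice parallelogram. Its area is then an integer, which is a contradiction.
\end{proof}

\subsection{The chamber complex}

In \cite[Section 5]{BGR}, the cone spanned by the support of the multiplicity function of $\sln{k}$ is subdivided into a complex $\mathcal T^{(k)}$ of cones of polynomiality. The interior walls of $\mathcal T^{(k)}$ lie on the hyperplanes $\sum_{i\in U}\beta_i=\sum_{i\in V}\lambda_i$ with $|U|=|V|$. No partition function reproduces this complex.

\begin{theorem}\label{thm:chambers}
Let $k\geq4$, and let $(E,B)$ be a model for the weight multiplicities of $\sln{k}$ with $E$ of full row rank. Then some cone of $\mathcal T^{(k)}$ is not mapped by $B$ into a single cone of the chamber complex of $E$.
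\end{theorem}

\begin{proof}
For $1\leq i\leq4$, let $\gamma_i$ be the pair with $\lambda=(2,1,0,\ldots,0)$ and $\beta=e_1+e_2+e_3+e_4-e_i$. On these four points, the function $\sum_{U}\beta_j-\sum_V\lambda_j$ takes integer values that differ by at most $1$. So no wall hyperplane strictly separates two of the points, and they lie in one closed cone of $\mathcal T^{(k)}$.

Suppose that the vectors $b_i=B\gamma_i$ lie in one closed maximal cone of the chamber complex. On such a cone, $b\mapsto P_b$ is Minkowski additive. Indeed, a basis that is optimal for a linear objective at an interior point remains feasible, and hence optimal, on the whole cone.

Trailing zeros do not affect multiplicities, so \eqref{eqn:A3} and \eqref{eqn:table} apply. They show that the multiplicities along the ray through $\gamma_1+\cdots+\gamma_4$ grow at most quadratically. Hence $P_{b_1}+\cdots+P_{b_4}$ lies in a plane. They also show that each $P_{b_i}$ is a segment, with edge vector $\xi_i$ say, and that $P_{b_i}+P_{b_j}$ has lattice area $1$ for $i\neq j$. So the six determinants $[ij]=\det(\xi_i,\xi_j)$ all equal $\pm1$. This contradicts the Pl\"ucker relation $[12][34]-[13][24]+[14][23]=0$.
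\end{proof}

\end{document}
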